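\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Extremals for Hardy and Rellich Inequalities]
{Existence of Extremals for Two-Weight Hardy and Rellich Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inequalities that bound $\nabla\psi$ or $\psi$ by second
derivatives of $\psi$ in $L^p(\R^n)$ with power weights. They are invariant
under dilations and have the same exponent on both sides. In the classical
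cases, the best constant comes from a homogeneous function of infinite energy
and is not attained. We prove that extremal functions can exist.
For every $n\ge2$ and every noninteger $\gamma$, the best constant in
\[
\bigl\||x|^{\gamma-1}\nabla\psi\bigr\|_p\le C\,\bigl\||x|^\gamma\Delta\psi\bigr\|_p
\]
is attained when $p>1$ is close to $1$ and when $p$ is large. The extremals are
nonradial, and no homogeneous function gives the best constant. For $n\ge3$ and
such exponents, the weighted Rellich inequality has an extremal if and only if
the weight lies outside the range of Davies--Hinz and Mitidieri. For $p$ close
to $1$ we also obtain extremals in Maz'ya's gradient--Hessian inequality, when
the Hessian is measured in the norm
$(|M|^2+\tau(\operatorname{tr}M)^2)^{1/2}$ with $\tau$ large. The Frobenius
norm $\tau=0$ is not covered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maz'ya's problem and its companions}

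Let $n\ge2$, $1<p<\infty$ and $\gamma\in\R$. For a symmetric matrix $M$ put
$|M|_\tau^2=|M|^2+\tau(\operatorname{tr}M)^2$, where $|M|$ is the Frobenius
norm and $\tau>-1/n$. Up to a factor, these are all the orthogonally invariant
Euclidean norms on symmetric matrices. Consider
\begin{equation}\label{eq:M}
\int_{\R^n}|\nabla\psi|^p|x|^{p(\gamma-1)}\dd x
\le C_\tau(p,\gamma)\int_{\R^n}|D^2\psi|_\tau^p\,|x|^{p\gamma}\dd x .
\end{equation}
Problem 3.11 of Maz'ya \cite{Mazya} asks for the best constant when $n=2$ and
$\tau=0$. Letting $\tau\to\infty$ leads to the Hardy--Rellich inequality
\begin{equation}\label{eq:HR}
\int_{\R^n}|\nabla\psi|^p|x|^{p(\gamma-1)}\dd x
\le C_\Delta(p,\gamma)\int_{\R^n}|\Delta\psi|^p|x|^{p\gamma}\dd x ,
\end{equation}
which in the plane bounds a solenoidal field by its vorticity. The third member
of the family is the Rellich inequality
\begin{equation}\label{eq:R}
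\int_{\R^n}|\psi|^p|x|^{p(\gamma-2)}\dd x
\le C_{\rm R}(p,\gamma)\int_{\R^n}|\Delta\psi|^p|x|^{p\gamma}\dd x .
\end{equation}
Set
\[
b=\gamma-2+\frac np .
\]
For $\psi=|x|^{-b}\phi(x/|x|)$, all these integrals diverge logarithmically.
Cutting $\psi$ off slowly shows that each best constant is at least the
quotient of the corresponding integrals over the unit sphere. We write
$C^{\rm hom}_\tau$, $C^{\rm hom}_\Delta$, $C^{\rm hom}_{\rm R}$ for the suprema
of these quotients over smooth $\phi$.

The usual picture is that $C=C^{\rm hom}$ and that no function of finite energy
gives equality. We show that both parts of this picture can fail.

\subsection{Related works}

Costin and Maz'ya \cite{CM} solved Maz'ya's problem for $p=2$. For general $p$,
Shaimerdenov and Yessirkegenov \cite{SY} and Das \cite{Das} found the
asymptotics at the critical weight, regions where the radial constant is sharp,
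and regions where it is not. These two papers are our starting point. Their
test functions are cut-off homogeneous or log-periodic profiles.

The quadratic cases of \eqref{eq:HR} and \eqref{eq:R} are treated in
\cite{TZ,CaM,CF}. Davies and Hinz \cite{DH} and Mitidieri \cite{Mit} proved
that $C_{\rm R}=(b(n-2-b))^{-p}$ for $0<b<n-2$. Metafune, Sobajima and Spina
\cite{MSS} determined all weights for which \eqref{eq:R} holds; outside that
range and for $p\ne2$ they do not compute the constant. Remainder terms that
exclude extremals when the constant is explicit can be found in
\cite{MNSS,SYZ}.

Existence results are known in two other situations. The first is a larger
exponent on the left, as for Rellich--Sobolev inequalities \cite{Musina} and
for convolution operators from $L^p$ to $L^q$ with $q>p$ \cite{KS}. There,
splitting a function into distant pieces loses a fixed amount. The second is a
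domain without dilation invariance whose constant differs from the one at the
boundary \cite{MMP}. Neither mechanism is available here: a sum of many widely
separated dilates of a near-extremal is again a near-extremal. We know of no
earlier dilation-invariant Hardy or Rellich inequality, with the same exponent
$p\in(1,\infty)$ on both sides, that has an extremal.

\subsection{Main contributions}

Fix $\gamma\notin\Z$. Theorem~\ref{thm:HR} shows that for $p$ close to $1$, and
for $p$ large,
\[
C_\Delta(p,\gamma)\ \text{is attained, and}\quad
C_\Delta(p,\gamma)>C_\Delta^{\rm hom}(p,\gamma).
\]
It also identifies the limits of the norm constant $C_\Delta^{1/p}$ as $p\to1$
and $p\to\infty$. Theorem~\ref{thm:M} gives attainment and the strict
inequality for \eqref{eq:M}, with $p$ close to $1$ and $\tau$ large.
Theorem~\ref{thm:R} shows that, for $n\ge3$ and $p$ near either end,
\[
C_{\rm R}(p,\gamma)\ \text{is attained}\quad\Longleftrightarrow\quad
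b\notin(0,n-2).
\]
Corollary~\ref{cor:CR} gives a first-order example for planar vector fields.
All of these follow from Theorem~\ref{thm:abstract}, on convolution operators
that attain their norm on $L^p$.

We do not determine Maz'ya's constant $C_0(p,\gamma)$, and we do not decide
whether it is attained. Our thresholds for $p$ and $\tau$ are not explicit.

\subsection{Strategy and organization}

In logarithmic coordinates, each constant is the norm of a convolution operator
on a cylinder. The two tails of its kernel are spherical harmonics of different
orders, so they cannot point in the same direction. For $p$ near $1$ this makes
distant pieces of a function repel: their overlapping tails partly cancel, and
one of the pieces alone does better than their sum.

This effect is exponentially small in the distance. To detect it, we maximize
on a long finite cylinder and normalize the maximizer at an arbitrary point,
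however small it is there. As $p\to1$, the possible limits are a single peak,
pure growth and pure decay. A valley is impossible. This yields exponential
decay that is uniform in the length of the cylinder. Large $p$ follows by
duality.

The splitting inequality is the starting point of concentration-compactness
\cite{Lions}, although we use it differently. The passage from limits to decay
follows the pattern of three-annulus arguments \cite{Simon}. The modified
Green's function is classical \cite{McOwen}.

Section~\ref{sec:pre} sets up the notation and states the auxiliary results.
Section~\ref{sec:main} contains the theorems, and Section~\ref{sec:proofs} the
proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Admissible class and notation}

Best constants are taken over real $\psi\in C_0^\infty(\R^n\setminus\{0\})$. We
say that $\psi\in W^{2,p}_{\rm loc}(\R^n\setminus\{0\})$ has \emph{finite
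energy} if both sides of the inequality in question are finite. It is an
\emph{extremal} if both sides are finite, positive and equal. For the
parameters in our theorems, the inequalities extend with the same constants to
all functions of finite energy (Lemma~\ref{lem:cyl}). In particular, Maz'ya's
admissible class gives the same constant.

Let $S=\mathbb S^{n-1}$, let $e=e_1$, and put $X=\R\times S$ and
$I_j=[j,j+1]\times S$. We write $x=e^t\omega$ and
\[
\|f\|_{p,\delta}=\|e^{\delta t}f\|_{L^p(X)} ,
\]
and denote the corresponding space by $L^p_\delta$. A kernel
$K(t,\omega,\omega')$ defines
\[
Tf=\int_XK_\eta f(\eta)\dd\eta,\qquad
K_\eta(t,\omega)=K(t-s,\omega,\omega'),\qquad \eta=(s,\omega').
\]
We let $\overline T_\delta$ be the operator on $S$ with kernel
$\int_\R e^{\delta t}K(t,\omega,\omega')\dd t$. The adjoint $T^*$ has kernel
$K^*(t,\omega,\omega')=K(-t,\omega',\omega)^{\mathsf T}$.

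\subsection{Green's function on the logarithmic cylinder}

Fix $\gamma\notin\Z$ and an endpoint $p_*\in\{1,\infty\}$. Put
\[
b_*=\gamma-2+\frac n{p_*},\qquad \delta=b-b_*=\frac np-\frac n{p_*},
\]
and assume that $p$ is so close to $p_*$ that
$|\delta|<\operatorname{dist}(\gamma,\Z)$.

Let $\Phi$ be the fundamental solution, $\Delta\Phi=\delta_0$. For $|x|<|y|$,
\[
\Phi(x-y)=\sum_{k\ge0}\Phi_k(x,y),\qquad
\Phi_k(x,y)=-\frac{|x|^k|y|^{2-n-k}}{2k+n-2}\,
Z_k\Bigl(\frac x{|x|},\frac y{|y|}\Bigr),
\]
where $Z_k$ is the reproducing kernel of the spherical harmonics of order $k$.
For $n=2$ one has instead $\Phi_0(x,y)=(2\pi)^{-1}\log|y|$. Define
\begin{equation}\label{eq:G}
G_{p_*}(x,y)=G(x,y)=\Phi(x-y)-\sum_{0\le k<-b_*}\Phi_k(x,y)
-\sum_{0\le k<b_*+2-n}\Phi_k(y,x).
\end{equation}
Let $T_\nabla$ and $T_{\rm R}$ be the operators with kernels
\[
K_\nabla=e^{(b_*+1)t}\,\nabla_xG(e^t\omega,\omega'),\qquad
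K_{\rm R}=e^{b_*t}\,G(e^t\omega,\omega').
\]

\begin{lemma}[Cylinder formulation]\label{lem:cyl}
Put $f=|x|^{b_*+2}\Delta\psi$. If $\psi$ has finite energy for \eqref{eq:HR},
then $|x|^{b_*+1}\nabla\psi=T_\nabla f$, and the two integrals in
\eqref{eq:HR} are $\|T_\nabla f\|_{p,\delta}^p$ and $\|f\|_{p,\delta}^p$.
Every $f\in L^p_\delta$ arises in this way, and those arising from
$C_0^\infty(\R^n\setminus\{0\})$ are dense. Hence
\[
C_\Delta^{1/p}=\|T_\nabla\|_{L^p_\delta\to L^p_\delta},
\]
and extremals correspond to functions on which this norm is attained. Moreover,
$(C_\Delta^{\rm hom})^{1/p}\le\|\overline T_{\nabla,\delta}\|_{L^p\to L^p}$,
and the quotient of a radial function is at most $C_\Delta^{\rm hom}$. For
$n\ge3$, the same statements hold for \eqref{eq:R}, with
$|x|^{b_*}\psi=T_{\rm R}f$.
\end{lemma}

\subsection{Kernels with two different tails}

Let $E,F$ be finite-dimensional Euclidean spaces, and let $K$ take values in
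the linear maps from $E$ to $F$. We make three assumptions.

\begin{enumerate}
\item[(K1)] $K$ is continuous outside $\{t=0,\ \omega=\omega'\}$, and
$|K|\le C(|t|+|\omega-\omega'|)^{1-n}$ for $|t|\le1$.
\item[(K2)] There are $\kappa_\pm>0$ and continuous kernels
$K_\pm(\omega,\omega')$ such that
\[
\bigl|K-e^{-\kappa_\pm|t|}K_\pm\bigr|\le Ce^{-(\kappa_\pm+1)|t|}
\qquad(\pm t\ge1).
\]
For all $\omega'$ and $v\in E$, the function $K_\pm(\cdot,\omega')v$ belongs to
the space $\cH_\pm$ of $F$-valued spherical harmonics of order $\ell_\pm$, and
$\ell_+\ne\ell_-$.
\item[(K3)] Let $N_*=\max\{\|K_\eta v\|_{L^1(X)}:\eta\in X,\ |v|=1\}$. At every
pair $(\eta,v)$ realizing this maximum, neither of the two functions
$K_\pm(\cdot,\omega')v$ vanishes identically.
\end{enumerate}

Put $r=1+1/n$ and $\kappa=\min\{\kappa_+,\kappa_-\}$. By (K1) and (K2), the map
$\eta\mapsto K_\eta$ is continuous into $L^1(X)\cap L^r(X)$. In particular, the
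maximum in (K3) exists. For $\theta\ge0$ define
\[
\varrho_\theta(h)=
\begin{cases}e^{-(\kappa_++\theta)h},&h\ge0,\\
e^{(\kappa_-+\theta)h},&h\le0,\end{cases}
\qquad \varrho=\varrho_{1/2}.
\]
Then $\varrho_\theta(h+h')\ge\varrho_\theta(h)\varrho_\theta(h')$, and
\begin{equation}\label{eq:Tbound}
\|Tf\|_{L^r(I_i)}\le C\sum_j\varrho_0(i-j)\|f\|_{L^1(I_j)} .
\end{equation}

For $B\in\cH_\pm$ write $\|B\|=\|B\|_{L^1(S)}$. For $B\ne0$ and $h:S\to F$ with
$|h|\le1$, put
\[
d(h,B)=\frac1{\|B\|}\int_S\bigl(|B|-h\cdot B\bigr)\ge0 .
\]
Given $g:X\to F$ with $|g|\le1$, let
$\bar g(t)=\int_t^{t+1}g(t',\cdot)\dd t'$. We call a pair $(\eta,v)$ with
$|v|=1$ \emph{aligned with $g$} if $\int_Xg\cdot K_\eta v=N_*$. We abbreviate
$K_\pm(\cdot,\omega')v$ to $K_\pm v$.

\begin{lemma}[Misalignment of the tails]\label{lem:angle}
There are $c_0,C>0$, depending only on $K$, with the following properties.
\begin{enumerate}
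\item[(i)] If $B_\pm\in\cH_\pm\setminus\{0\}$ and $|h|\le1$, then
\[
\int_S\bigl(|B_+|+|B_-|-|B_++B_-|\bigr)>0,\qquad
d(h,B_+)+d(h,B_-)\ge c_0 .
\]
\item[(ii)] If $((s,\omega'),v)$ is aligned with $g$, then
$\|K_\pm v\|\ge c_0$ and
\[
d(\bar g(t),K_\pm v)\le Ce^{-|t-s|}\qquad\text{for }\pm(t-s)\ge2 .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[The Green kernels]\label{lem:green}
Conditions {\rm(K1)--(K3)} hold for $K_\nabla$ when $p_*=1$ and for
$K_\nabla^*$ when $p_*=\infty$. If $n\ge3$ and $b_*\notin(0,n-2)$, they hold
for $K_{\rm R}$ and $K_{\rm R}^*$.
\end{lemma}

\subsection{Truncated maximizers}

To include the Hessian, we allow a perturbation of the norm of $f$. Let
$0<\eps\le\min\{1/(n+1),\kappa/2\}$. A triple $(p,\delta,\cS)$ is
\emph{$\eps$-small} if $1<p\le1+\eps$, $|\delta|\le\eps$, and $\cS$ is a linear
operator on $L^p_\delta$, possibly vector-valued, that commutes with
translations in $t$ and satisfies
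\begin{equation}\label{eq:S}
\|\cS f\|_{L^p(I_j)}\le\eps\sum_{|i-j|\le1}
\bigl(\|f\|_{L^p(I_i)}+\|Tf\|_{L^p(I_i)}\bigr),\qquad j\in\Z .
\end{equation}
The choice $\cS=0$ is allowed. Put $Hf=(f,\cS f)$ and
\begin{equation}\label{eq:N}
N=\sup_{f\ne0}\frac{\|Tf\|_{p,\delta}}{\|Hf\|_{p,\delta}} .
\end{equation}
By \eqref{eq:Tbound}, $N\le C$ and $\|Hf\|_{p,\delta}$ is an equivalent norm on
$L^p_\delta$.

For $L\ge1$ let $N_L$ be the same supremum over functions supported in
$[-L,L]\times S$. On such functions $T$ is compact, because
$\eta\mapsto K_\eta$ is continuous into $L^p_\delta$. Hence $N_L$ is attained,
and $N_L\uparrow N$ as $L\to\infty$. We call any nonzero multiple of an integer
translate of a maximizer for some $N_L$ a \emph{truncated maximizer}.

For compactly supported $f$, define the $\cH_\pm$-valued moments
\[
A_\pm(t)=\int_{\pm(t-s)>0}e^{-\kappa_\pm|t-s|}K_\pm(\cdot,\omega')f(\eta)\dd\eta .
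\]
They satisfy
\begin{equation}\label{eq:ode}
\pm A_\pm'+\kappa_\pm A_\pm=\int_SK_\pm(\cdot,\omega')f(t,\omega')\dd\omega' .
\end{equation}
By (K2),
\begin{equation}\label{eq:decomp}
Tf=A_++A_-+Rf,\qquad
\|R_\eta\|_{L^r(I_i)}\le C\varrho_1(i-j)\quad(\eta\in I_j),
\end{equation}
where $\eta\mapsto R_\eta$ is again continuous into $L^r(X)$. With
$\chi_j(t)=(1-|t-j|)_+$, we measure the size of $f$ near $t=j$ by
\[
q(j)=\Bigl(\int_X\chi_j|f|^p\Bigr)^{1/p}
+\int_\R\chi_j\bigl(\|A_+\|+\|A_-\|\bigr)\dd t ,
\]
and we introduce the envelope
\[
m(i)=\sup_{j\in\Z}\varrho(i-j)\,q(j).
\]
Since $f$ has compact support, $q(j)\to0$ as $|j|\to\infty$, and the supremum
is attained.

\begin{lemma}[Normalized limits]\label{lem:limit}
There is $c_1\in(0,1]$, depending only on $K$, with the following property. Let
$f_k$ be truncated maximizers for $\eps_k$-small triples, where $\eps_k\to0$.
Suppose that $q_k(0)=1$ and $\sup_km_k(0)<\infty$. Then, along a subsequence,
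$q_k\to q_\infty$ pointwise, and for all $j\in\Z$
\begin{equation}\label{eq:limit}
q_\infty(j)\ge c_1\varrho_0(j),\qquad
\min\{q_\infty(j),q_\infty(-j)\}\le c_1^{-1}e^{-\kappa|j|}.
\end{equation}
If $q_\infty$ is bounded, the quotients of $f_k$ tend to $N_*$ along this
subsequence.
\end{lemma}

\begin{prop}[Uniform decay]\label{prop:decay}
There are $\eps_1,C>0$ and $c\in(0,\kappa)$, depending only on $K$, such that
every truncated maximizer for an $\eps_1$-small triple satisfies
\[
q(j)\le Ce^{-c|j-j_0|}q(j_0),\qquad j\in\Z,
\]
where $j_0$ is a maximum point of $q$.
\end{prop}

\section{Main results}\label{sec:main}

\subsection{Convolution operators that attain their norm}

\begin{thm}[Existence of maximizers]\label{thm:abstract}
Let $K$ satisfy {\rm(K1)--(K3)}. There are $\eps_0,c>0$ such that, for every
$\eps_0$-small triple, the supremum \eqref{eq:N} is attained by a function $f$
with
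\[
\|f\|_{L^p(I_j)}+\|Tf\|_{L^p(I_j)}\le Ce^{-c|j|},\qquad j\in\Z .
\]
Moreover $N>\|\overline T_\delta\|_{L^p\to L^p}$, and $N\to N_*$ uniformly over
$\eps$-small triples as $\eps\to0$.
\end{thm}

\subsection{The Hardy--Rellich inequality}

\begin{thm}[Extremals for the Hardy--Rellich inequality]\label{thm:HR}
Let $n\ge2$ and $\gamma\notin\Z$. There are $1<p_1<p_2<\infty$ such that, for
every $p\in(1,p_1)\cup(p_2,\infty)$, inequality \eqref{eq:HR} has an extremal
and $C_\Delta>C_\Delta^{\rm hom}$. No extremal is radial. Furthermore,
\begin{align*}
\lim_{p\to1}C_\Delta(p,\gamma)
&=\int_{\R^n}|\nabla_xG_1(x,e)|\,|x|^{\gamma-1}\dd x,\\
\lim_{p\to\infty}C_\Delta(p,\gamma)^{1/p}
&=\max_{|v|=1}\int_{\R^n}|v\cdot\nabla_xG_\infty(e,y)|\,|y|^{-\gamma}\dd y .
\end{align*}
\end{thm}

\begin{rem}[An example]
For $1-n<\gamma<0$ one has $\nabla_xG_1=\nabla\Phi(x-y)$, and the first limit
is a Riesz composition integral. For $n=2$ and $\gamma=-1/2$ it equals
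$\Gamma(1/4)^2/(2\Gamma(3/4)^2)\approx4.38$, whereas the radial constant tends
to $2$.
\end{rem}

\subsection{Maz'ya's inequality}

\begin{thm}[Extremals for the Hessian]\label{thm:M}
Let $n\ge2$ and $\gamma\notin\Z$. There is $p_1>1$ such that for every
$p\in(1,p_1)$ there is $\tau_0=\tau_0(n,p,\gamma)$ with the following property.
For all $\tau\ge\tau_0$, inequality \eqref{eq:M} has an extremal and
$C_\tau>C_\tau^{\rm hom}$. No extremal is radial.
\end{thm}

\begin{rem}[Consequence for Maz'ya's problem]
The norms $|\cdot|_\tau$ are equivalent and have the same symmetries. Therefore
neither non-attainment nor a reduction to homogeneous profiles can be proved
for \eqref{eq:M} by an argument that uses only those features. Any such result
for $\tau=0$ must depend on the particular norm or on the range of $p$ and
$\gamma$.
\end{rem}

\subsection{The Rellich inequality}

\begin{thm}[Dichotomy for the Rellich inequality]\label{thm:R}
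Let $n\ge3$ and $\gamma\notin\Z$. There are $1<p_1<p_2<\infty$ such that, for
every $p\in(1,p_1)\cup(p_2,\infty)$, the following holds.
\begin{enumerate}
\item If $0<b<n-2$, then $C_{\rm R}=C_{\rm R}^{\rm hom}=(b(n-2-b))^{-p}$ and
there is no extremal.
\item Otherwise \eqref{eq:R} has an extremal, $C_{\rm R}>C_{\rm R}^{\rm hom}$,
and no extremal is radial.
\end{enumerate}
\end{thm}

The first alternative is known \cite{DH,Mit,MNSS} and holds for all
$p\in(1,\infty)$. In that range the kernel has one sign, and both of its tails
have order $0$.

\subsection{A first-order inequality}

\begin{cor}[Planar vector fields]\label{cor:CR}
Let $\gamma\notin\Z$. If $p>1$ is close enough to $1$ or large enough, the best
constant in
\[
\int_{\R^2}|u|^p|x|^{p(\gamma-1)}\dd x\le
C\int_{\R^2}\bigl(|\operatorname{div}u|^2+|\operatorname{curl}u|^2\bigr)^{p/2}
|x|^{p\gamma}\dd x
\]
for $u\in C_0^\infty(\R^2\setminus\{0\};\R^2)$ is attained by a field in
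$W^{1,p}_{\rm loc}(\R^2\setminus\{0\};\R^2)$ for which both sides are finite
and positive.
\end{cor}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:cyl}]
We use the following Liouville property. If $h$ is harmonic in
$\R^n\setminus\{0\}$ and $|x|^\sigma h\in L^s(\R^n)$ for some $\sigma\in\R$ and
$1\le s<\infty$, then $h=0$. Indeed, each spherical harmonic coefficient of $h$
is a combination of two powers of $|x|$, or of $1$ and $\log|x|$. No nonzero
such combination is integrable to the power $s$ against a power weight at both
$0$ and $\infty$.

The function $G$ is jointly homogeneous of degree $2-n$. By \eqref{eq:G}, its
expansion in $x$ contains only integer degrees larger than $-b_*$ as $x\to0$,
and only integer degrees smaller than $-b_*$ as $x\to\infty$. For $n=2$ a
logarithm may occur in degree $0$. Hence $e^{\delta t}K_\nabla$ and
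$e^{\delta t}K_{\rm R}$ decay exponentially, and Schur's test shows that both
operators are bounded on $L^p_\delta$. For $f\in L^p_\delta$ put
\[
\psi_f(x)=\int_{\R^n}G(x,y)|y|^{-b_*-2}f(y)\dd y .
\]
The terms subtracted in \eqref{eq:G} are harmonic in $x\ne0$. Therefore
$\psi_f\in W^{2,p}_{\rm loc}(\R^n\setminus\{0\})$ and
\[
|x|^{b_*+2}\Delta\psi_f=f,\qquad
|x|^{b_*+1}\nabla\psi_f=T_\nabla f,\qquad
|x|^{b_*}\psi_f=T_{\rm R}f .
\]
The formulas for the integrals follow from $p\gamma+n=p(b_*+2+\delta)$. If
$\psi$ has finite energy and gives the same $f$, apply the Liouville property
to $\nabla(\psi-\psi_f)$, or to $\psi-\psi_f$ in the case of \eqref{eq:R}. A
functional that annihilates $\Delta C_0^\infty(\R^n\setminus\{0\})$ is a
harmonic function in a power-weighted space $L^{p'}$, so it vanishes. This
proves density.

If $\psi=|x|^{-b}\phi$, then $f=e^{-\delta t}h(\omega)$ with
$h=\Delta\psi|_S$. The integral $\psi_f$ converges, and $\psi-\psi_f$ is
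harmonic and homogeneous of the noninteger degree $-b$. So $\psi=\psi_f$, and
its quotient is the $p$-th power of the quotient of $h$ for
$\overline T_\delta$. Finally, for radial $f$ only the terms with $k=0$
contribute. They give a convolution on $\R$ with a kernel of one sign. Its norm
is the absolute value of the integral of the weighted kernel, which corresponds
to $\phi=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:angle}]
(i) If the integral vanishes, then $B_+\cdot B_-=|B_+||B_-|$ on $S$. Since
$\ell_+\ne\ell_-$, integration gives $\int_S|B_+||B_-|=0$. This is impossible
for two nonzero real-analytic functions on $S$. By compactness, the integral is
at least some $c_0>0$ when $\|B_\pm\|=1$. For such $B_\pm$ it is at most
$d(h,B_+)+d(h,B_-)$, because $h\cdot(B_++B_-)\le|B_++B_-|$.

(ii) An aligned pair realizes $N_*$, and $g\cdot K_\eta v=|K_\eta v|$ almost
everywhere. The pairs $(\omega',v)$ realizing $N_*$ form a compact set, so (K3)
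gives $\|K_\pm v\|\ge c_0$ after decreasing $c_0$. For $\pm(t'-s)\ge1$ put
$W=e^{\kappa_\pm|t'-s|}K_\eta v$. Then $g\cdot W=|W|$, and (K2) gives
\[
|K_\pm v|-g\cdot K_\pm v\le2|W-K_\pm v|\le Ce^{-|t'-s|}.
\]
Integrate over $[t,t+1]\times S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:green}]
Condition (K1) is clear. The two leading tails are, up to sign, the terms of
the expansion whose degrees in $x$ are nearest to the critical one on either
side. Degrees are integers, which gives the error estimate in (K2).

For $K_{\rm R}$ with $b_*\notin(0,n-2)$, the two leading terms have orders $k$
and $k+1$, for some $k\ge0$, in both variables. They do not vanish identically
when one variable is fixed. This settles $K_{\rm R}$ and $K_{\rm R}^*$.

For $K_\nabla$ the critical degree is $-b_*-1$. The nonzero terms are listed
below, with the orders of their Cartesian components:
\[
\begin{array}{l|cccccc}
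\text{term}&\cdots&\nabla_x\Phi_1(y,x)&\nabla_x\Phi_0(y,x)&
\nabla_x\Phi_1(x,y)&\nabla_x\Phi_2(x,y)&\cdots\\ \hline
\text{degree in }x&\cdots&-n&1-n&0&1&\cdots\\
\text{order in }x/|x|&\cdots&2&1&0&1&\cdots\\
\text{order in }y/|y|&\cdots&1&0&1&2&\cdots
\end{array}
\]
Adjacent terms have different orders in each variable, so (K2) holds for
$K_\nabla$ and $K_\nabla^*$. No term vanishes identically in $x$ for fixed $y$,
which gives (K3) for $K_\nabla$.

It remains to prove (K3) for $K_\nabla^*$ when $p_*=\infty$. By rotation
invariance we may take $x=e$. Then $N_*$ is the maximum over $|v|=1$ of
\[
\cN(v)=\int_{\R^n}|v\cdot\nabla_xG(e,y)|\,|y|^{-\gamma}\dd y .
\]
Pair a term of index $k\ge1$, applied to $v$, with a spherical harmonic $Y$ of
order $k$ in $y/|y|$. The result is a nonzero multiple of
$\lambda v_1Y(e)+v\cdot\nabla_SY(e)$, with $\lambda=k$ or $\lambda=2-n-k$.
Since $\lambda\ne0$, this is nonzero for a suitable $Y$. The remaining term
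$v\cdot\nabla_x\Phi_0(y,e)=v_1/|S|$ vanishes only for $v\perp e$, and it is a
leading term only if $1<\gamma<n+1$. So it suffices to prove that
$\cN(e_2)<\cN(e_1)$ for these $\gamma$.

We use the following observation. If $\Omega$ is an integrable function on $S$
that is a strictly increasing function of $|\zeta_1|$, then interchanging
$\zeta_1$ and $\zeta_2$ shows that
\begin{equation}\label{eq:swap}
\int_S|\zeta_2|\,\Omega\dd\zeta<\int_S|\zeta_1|\,\Omega\dd\zeta .
\end{equation}

\smallskip\noindent\emph{Case $1<\gamma<n$.}
Here $|S|\nabla_xG(e,y)=(e-y)/|e-y|^n$. Polar coordinates centered at $e$ give
$|S|\cN(v)=\int_S|v\cdot\zeta|\,\Omega\dd\zeta$, with
\[
\Omega=\frac12\int_\R|e+\rho\zeta|^{-\gamma}\dd\rho
=c_\gamma(1-\zeta_1^2)^{(1-\gamma)/2}.
\]
So \eqref{eq:swap} applies.

\smallskip\noindent\emph{Case $n=2$ and $2<\gamma<3$.}
In complex notation, $2\pi\nabla_xG(e,y)=\bar w$ with $w=y/(1-y)$. Changing
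variables to $w=\rho\zeta$ gives
$2\pi\cN(v)=\int_S|v\cdot\bar\zeta|\,\Omega\dd\zeta$, with
\[
\Omega=\frac12\int_0^\infty\rho^{2-\gamma}
\bigl(|1+\rho\zeta|^{\gamma-4}+|1-\rho\zeta|^{\gamma-4}\bigr)\dd\rho .
\]
The function $\zeta_1\mapsto(1+\rho^2+2\rho\zeta_1)^{(\gamma-4)/2}$ is strictly
convex, so \eqref{eq:swap} applies again.

\smallskip\noindent\emph{Case $n\ge3$ and $\gamma=n+\sigma$, $0<\sigma<1$.}
Now $|S|\nabla_xG(e,y)=(e-y)/|e-y|^n-e$. The first component has mean $-1$ on
the spheres $|y|=\rho>1$. In the unit ball it is harmonic, with linear part
$(n-1)y_1$. Testing it against $-1$ outside the ball and against $y_1/|y|$
inside gives
\[
\cN(e_1)\ge\frac1\sigma+\frac{n-1}{n(1-\sigma)} .
\]
On the other hand,
\[
\cN(e_2)=\int_0^\infty\rho^{-\sigma}M(\rho)\dd\rho,\qquad
M(\rho)=\frac1{|S|}\int_S\frac{|\omega_2|}{|\rho e-\omega|^n}\dd\omega .
\]
The harmonic extension of $\omega_2^2$ takes the value $(1-\rho^2)/n$ at
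$\rho e$. Poisson's formula and the Cauchy--Schwarz inequality therefore give
$M(\rho)\le(n(1-\rho^2))^{-1/2}$ for $\rho<1$. Also
$M(1/\rho)=\rho^nM(\rho)$. Hence
\[
\cN(e_2)\le\frac1{\sqrt n}\int_0^1
\frac{\rho^{-\sigma}+\rho^{\sigma+n-2}}{\sqrt{1-\rho^2}}\dd\rho
\le\frac1{\sqrt n}\Bigl(\frac1{1-\sigma}+\log2+1\Bigr).
\]
Here we used $\int_0^1\rho^{-1}((1-\rho^2)^{-1/2}-1)\dd\rho=\log2$ and
$\rho^{\sigma+n-2}\le\rho$. Since $1+\log2<\sqrt3$ and $\sqrt n\le n-1$, we
obtain $\cN(e_2)<\cN(e_1)$.
\end{proof}

\subsection{Normalized limits and uniform decay}

A truncated maximizer $f$ with quotient $N_L$ satisfies two exact relations.
First, for $\chi\in C_c(X)$ the function $\chi f$ is an admissible variation,
so
\begin{equation}\label{eq:EL}
\int_X|Tf|^{p-2}Tf\cdot T(\chi f)\,e^{p\delta t}
=N_L^p\int_X|Hf|^{p-2}Hf\cdot H(\chi f)\,e^{p\delta t}.
\end{equation}
Second, $f^\pm=f\mathbf 1_{\{\pm t>0\}}$ are competitors. With
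$\Theta(u,w)=|u|^p+|w|^p-|u+w|^p$, this gives
\begin{equation}\label{eq:split}
\int_X\Theta(Tf^-,Tf^+)\,e^{p\delta t}
\le N_L^p\int_X\Theta(Hf^-,Hf^+)\,e^{p\delta t}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
We pass to subsequences freely, and we write $p,\delta,H,\cS$ for
$p_k,\delta_k,H_k,\cS_k$. Constants denoted by $C'$ may depend on
$\sup_km_k(0)$ and on a fixed cutoff. All other constants depend only on $K$.

\medskip\noindent\emph{Step 1. Compactness.}
By \eqref{eq:ode}, for any compactly supported $f$,
\[
\|f\|_{L^p(I_j)}+\sup_{[j,j+1]}\|A_\pm\|\le C\bigl(q(j)+q(j+1)\bigr).
\]
By hypothesis, $q_k(j)\le C'/\varrho(-j)$. We also have
\[
\frac{\varrho_1(i-j)}{\varrho(-j)}\le\frac{e^{-|i-j|/2}}{\varrho(-i)} .
\]
So \eqref{eq:decomp} and \eqref{eq:S} give, with $U_k=Tf_k$,
\begin{equation}\label{eq:growth}
\|Hf_k\|_{L^p(I_j)}+\|U_k\|_{L^r(I_j)}\le C'/\varrho(-j).
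\end{equation}

We may assume that $f_k\rightharpoonup\nu$ and $|f_k|^p\rightharpoonup\mu$
locally as measures. Young's inequality $|f|\le|f|^p/p+1/p'$ gives
$|\nu|\le\mu$. The moments are locally bounded in $BV$. They converge in
$L^r_{\rm loc}$ to functions $A_\pm$ that solve \eqref{eq:ode} with $\nu$ in
place of $f$. Since $\eta\mapsto R_\eta$ is continuous into $L^r$ and the
far contributions are uniformly summable, $Rf_k\to R\nu$ in $L^r_{\rm loc}$.
Thus
\[
U_k\to U=A_++A_-+R\nu\quad\text{in }L^r_{\rm loc}\text{ and almost everywhere},
\]
and
\[
q_k(j)\to q_\infty(j)=\int\chi_j\dd\mu
+\int\chi_j\bigl(\|A_+\|+\|A_-\|\bigr)\dd t .
\]

Put $g_k=|U_k|^{p-2}U_k\,e^{p\delta t}$. Since $(p-1)r'\le1$, Jensen's
inequality and \eqref{eq:growth} give
$\|g_k\|_{L^{r'}(I_j)}\le C'e^{o(1)|j|}$. So $g_k\rightharpoonup g$ in
$L^{r'}_{\rm loc}$. From $|U_k|^{p-1}\le1+(p-1)|U_k|$ and convergence almost
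everywhere,
\begin{equation}\label{eq:g}
|g|\le1,\qquad g\cdot U=|U|\quad\text{almost everywhere}.
\end{equation}

Finally, the quotients of $f_k$ converge to a number $N_\infty$. Testing with a
fixed bounded $\phi$ supported in $[-1,1]\times S$ gives
$N_\infty\ge\|T\phi\|_1/\|\phi\|_1$. Letting $\phi$ approach a point mass, we
get $N_\infty\ge N_*$.

\medskip\noindent\emph{Step 2. The limit measure is carried by aligned pairs.}
Fix $0\le\chi\in C_c(X)$. Then $T(\chi f_k)\to T(\chi\nu)$ in
$L^r_{\rm loc}$, and
\[
\|T(\chi f_k)\|_{L^r(I_j)}\le C'\varrho_0(j),\qquad
\|\cS(\chi f_k)\|_{L^p(I_j)}\le C'\eps_k\varrho_0(j).
\]
So the left side of \eqref{eq:EL} tends to $\int g\cdot T(\chi\nu)$. Since
$p<2$,
\[
|Hf|^{p-2}Hf\cdot H(\chi f)\ge
\chi|f|^p-\chi|\cS f|^p-|Hf|^{p-1}|\cS(\chi f)| .
\]
By \eqref{eq:S}, \eqref{eq:growth} and H\"older's inequality on each $I_j$, the
weighted integrals of the last two terms tend to zero. Writing $\nu=v|\nu|$
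with $|v|=1$, we obtain
\[
N_\infty\int\chi\dd\mu\le
\int\chi(\eta)\Bigl(\int_Xg\cdot K_\eta v(\eta)\Bigr)\dd|\nu|(\eta)
\le N_*\int\chi\dd|\nu| .
\]
Recall that $N_\infty\ge N_*$ and $\mu\ge|\nu|$. Hence $\mu=|\nu|$, and
$(\eta,v(\eta))$ is aligned with $g$ for $|\nu|$-almost every $\eta$. If
$\nu\ne0$, then also $N_\infty=N_*$.

\medskip\noindent\emph{Step 3. If $\nu\ne0$, the limit is a single peak.}
Take two aligned pairs at heights $s$ and $s'\ge s+4$. Lemma~\ref{lem:angle} at
$t=(s+s')/2$ gives $c_0\le2Ce^{-(s'-s)/2}$. So $\nu$ is supported in a set
$[s_0,s_0+D]\times S$, where $D$ depends only on $K$.

By \eqref{eq:ode}, $A_\pm$ differs from the corresponding moment of $\nu$ by
$e^{\mp\kappa_\pm t}B_\pm$, with $B_\pm\in\cH_\pm$. Thus
\[
U=T\nu+e^{-\kappa_+t}B_++e^{\kappa_-t}B_- .
\]
Suppose that $B_-\ne0$. Then $e^{-\kappa_-t}U\to B_-$ uniformly as
$t\to+\infty$, and \eqref{eq:g} gives $d(\bar g(t),B_-)\to0$. But
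$d(\bar g(t),K_+v)\to0$ for any aligned pair. This contradicts
Lemma~\ref{lem:angle}(i). So $B_-=0$, and in the same way $B_+=0$.

Let $h_\pm$ be a weak-$*$ limit point of $\bar g(t)$ as $t\to\pm\infty$. By
Lemma~\ref{lem:angle}(ii), every aligned pair satisfies
$\int_Sh_\pm\cdot K_\pm v=\|K_\pm v\|\ge c_0$. Pairing $A_\pm$ with $h_\pm$, we
find, for almost every $t$,
\[
c_0\int\varrho_0(t-s)\dd|\nu|\le\|A_+(t)\|+\|A_-(t)\|
\le C\int\varrho_0(t-s)\dd|\nu| .
\]
Since $\mu=|\nu|$, it follows that $q_\infty(j)$ is comparable to
$|\nu|(X)\varrho_0(j-s_0)$. As $q_\infty(0)=1$,
\[
C^{-1}\frac{\varrho_0(j-s_0)}{\varrho_0(-s_0)}\le q_\infty(j)
\le C\frac{\varrho_0(j-s_0)}{\varrho_0(-s_0)} .
\]
This ratio is at least $\varrho_0(j)$. It is at most $e^{-\kappa|j|}$ when
$js_0\le0$. This proves \eqref{eq:limit} in the present case.

\medskip\noindent\emph{Step 4. If $\nu=0$, the limit is not a valley.}
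Now $\mu=0$, so $f_k\to0$ in $L^1_{\rm loc}$. By \eqref{eq:ode}, the moments of
$f_k$ converge locally uniformly to $e^{\mp\kappa_\pm t}B_\pm$, for some
$B_\pm\in\cH_\pm$.

Consider $f_k^-$. Its moment $A_+$ agrees with that of $f_k$ for $t\le0$ and is
a pure exponential for $t\ge0$. Its moment $A_-$ vanishes for $t\ge0$ and tends
to zero locally uniformly. Also $Rf_k^-\to0$ in $L^r_{\rm loc}$. The same
reasoning applies to $f_k^+$. Hence
\[
Tf_k^-\to U^-:=e^{-\kappa_+t}B_+,\qquad
Tf_k^+\to U^+:=e^{\kappa_-t}B_-\qquad\text{in }L^r_{\rm loc}.
\]
For $j\ge0$ we have
$\sum_{i<0}\varrho_1(j-i)/\varrho(-i)\le Ce^{-(\kappa_++1)j}$. So
\eqref{eq:decomp} and \eqref{eq:S} give
\[
\|Tf_k^-\|_{L^r(I_j)}\le C'e^{-\kappa|j|},\qquad
\|Hf_k^-\|_{L^p(I_j)}=\|\cS f_k^-\|_{L^p(I_j)}\le C'\eps_ke^{-\kappa|j|}.
\]
The same bounds hold for $f_k^+$ when $j<0$.

For $p\le2$,
\[
|\Theta(u,w)|\le3|u|\bigl(|u|+|u+w|\bigr)^{p-1},
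\]
and $\Theta$ is symmetric. Together with \eqref{eq:growth}, this shows that
$I_j$ contributes at most $C'e^{-(\kappa-o(1))|j|}$, in absolute value, to the
left side of \eqref{eq:split}. It contributes at most $\eps_k$ times such a
bound to the right side. Dominated convergence in $j$ yields
\[
\int_X\bigl(|U^-|+|U^+|-|U^-+U^+|\bigr)\le0 .
\]
By Lemma~\ref{lem:angle}(i), $B_+=0$ or $B_-=0$. Since $q_\infty(0)=1$, either
$q_\infty(j)=e^{\kappa_-j}$ or $q_\infty(j)=e^{-\kappa_+j}$. Both sequences
satisfy \eqref{eq:limit}, and both are unbounded. So a bounded $q_\infty$
requires $\nu\ne0$, and the last assertion follows from Step 2.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Choose an integer $J$ with $c_1e^{J/2}>2$ and $c_1^{-1}e^{-\kappa J}<1/4$. The
class of truncated maximizers is invariant under integer translations and
nonzero multiples. So Lemma~\ref{lem:limit}, in an argument by contradiction,
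gives $\eps_1>0$ with the following property. If $f$ is a truncated maximizer
for an $\eps_1$-small triple and $m(j)\le(2/c_1)q(j)$, then
\begin{gather}
q(j+h)\ge\tfrac12c_1\varrho_0(h)q(j)\qquad(|h|\le J),\label{eq:lower}\\
\min\{q(j-J),q(j+J)\}\le\tfrac12q(j).\label{eq:novalley}
\end{gather}

We claim that the hypothesis $m\le(2/c_1)q$ holds at every integer. Given $i$,
choose $j$ with $m(i)=\varrho(i-j)q(j)>0$. For every $l$,
\[
\varrho(i-j)\varrho(j-l)q(l)\le\varrho(i-l)q(l)\le\varrho(i-j)q(j).
\]
Thus $m(j)=q(j)$, and \eqref{eq:lower} holds at $j$. Suppose that $|i-j|\ge J$,
and let $h=\pm J$ have the sign of $i-j$. Then $q(j+h)>\varrho(h)q(j)$ by the
choice of $J$, and
\[
m(i)\ge\varrho(i-j-h)q(j+h)>\varrho(i-j-h)\varrho(h)q(j)=m(i),
\]
which is absurd. So $|i-j|<J$, and \eqref{eq:lower} gives
$q(i)\ge\frac12c_1m(i)$. This proves the claim. In particular $q>0$, and
\eqref{eq:lower} and \eqref{eq:novalley} hold everywhere.

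Put $x_l=q(j_0+lJ)$. Since $x_0\ge x_1$, inequality \eqref{eq:novalley} at
$j_0+J$ forces $x_2\le x_1/2$. By induction, $x_{l+1}\le x_l/2$ for all
$l\ge1$. The same argument applies to negative $l$, so
$x_l\le2^{1-|l|}x_0$. By \eqref{eq:lower}, the intermediate values of $q$ are
at most a constant multiple of the adjacent $x_l$. The proposition follows with
$c=J^{-1}\log2<\kappa$.
\end{proof}

\subsection{Existence of maximizers}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Let $\eps_0\le\min\{\eps_1,c/2\}$, and fix an $\eps_0$-small triple. For each
$L$ take a maximizer for $N_L$. Translate and normalize it to a function $f_L$
with $\max q=q(0)=1$. By Proposition~\ref{prop:decay} and \eqref{eq:Tbound},
\[
\|f_L\|_{L^p(I_j)}+\|Tf_L\|_{L^p(I_j)}\le Ce^{-c|j|}
\]
uniformly in $L$. Also $1=q(0)\le C\|f_L\|_{p,\delta}$, since
$|\delta|\le\kappa/2$.

Along a sequence $L\to\infty$, we have $f_L\rightharpoonup f$ in $L^p_\delta$,
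and $f$ inherits the decay estimate. The tails of $f_L$ are uniformly small in
$L^p_\delta$, and $T$ is compact on functions with a fixed compact support.
Hence $Tf_L\to Tf$ in norm. By weak lower semicontinuity,
\[
\|Tf\|_{p,\delta}=\lim N_L\|Hf_L\|_{p,\delta}
\ge N\max\{\|Hf\|_{p,\delta},C^{-1}\}.
\]
So $f\ne0$, and $f$ is a maximizer.

Next take any sequence of $\eps_k$-small triples with $\eps_k\to0$. Choose
truncated maximizers whose quotients are within $1/k$ of the corresponding
suprema \eqref{eq:N}, and normalize them by $\max q_k=q_k(0)=1$. Then
$m_k(0)=1$ and $q_\infty\le1$. Lemma~\ref{lem:limit} shows that $N\to N_*$.

Finally, Minkowski's and H\"older's inequalities give
\[
\|\overline T_\delta\|_{L^p\to L^p}\le|S|^{1/p'}\max_{\omega',\,|v|=1}
\Bigl\|\int_\R e^{\delta t}K(t,\cdot,\omega')v\dd t\Bigr\|_{L^p(S)} .
\]
As $\eps\to0$, the right side tends to
\[
\overline N=\max_{\omega',\,|v|=1}
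\Bigl\|\int_\R K(t,\cdot,\omega')v\dd t\Bigr\|_{L^1(S)}\le N_* .
\]
If $\overline N=N_*$, some pair is aligned with a function $g=h(\omega)$ that
does not depend on $t$. Lemma~\ref{lem:angle}(ii) then gives
$d(h,K_+v)=d(h,K_-v)=0$, contrary to part (i) of that lemma. So
$\overline N<N_*$. After decreasing $\eps_0$, we obtain
$N>\|\overline T_\delta\|_{L^p\to L^p}$.
\end{proof}

\subsection{The Hardy--Rellich, Maz'ya and Rellich inequalities}

\begin{proof}[Proof of Theorem \ref{thm:HR}]
Let $p_*=1$. As $p\to1$ we have $\delta\to0$, so $(p,\delta,0)$ is eventually
$\eps_0$-small. By Lemma~\ref{lem:green}, Theorem~\ref{thm:abstract} applies to
$K_\nabla$. Lemma~\ref{lem:cyl} turns its conclusions into the assertions for
$p$ near $1$. The number $N_*$ is the first integral in the statement.

Let $p_*=\infty$. For large $p$ the triple $(p',-\delta,0)$ is $\eps_0$-small
for $K_\nabla^*$. So $T=T_\nabla$ has an adjoint that attains its norm $N$ on
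$L^{p'}_{-\delta}$, say at $h$ with $\|h\|_{p',-\delta}=1$. Choose $f$ with
$\|f\|_{p,\delta}=1$ and $\int_Xf\,T^*h=N$. Then
\[
\|Tf\|_{p,\delta}\ge\int_XTf\cdot h=N=\|T\|_{L^p_\delta\to L^p_\delta},
\]
so $T$ attains its norm at $f$. The adjoint of $\overline T_\delta$ is the
averaged operator of $K_\nabla^*$ with parameter $-\delta$. Hence
$N>\|\overline T_\delta\|_{L^p\to L^p}$. Here $N_*=\max\cN$, and
Lemma~\ref{lem:cyl} again completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}]
Let $p_*=1$ and $T=T_\nabla$. With $\psi_f$ as in the proof of
Lemma~\ref{lem:cyl}, put
\[
\cS f=\tau^{-1/2}|x|^{b_*+2}D^2\psi_f .
\]
This operator is linear and commutes with translations in $t$. Apply the
interior Calder\'on--Zygmund estimate and Poincar\'e's inequality on annuli.
After scaling, they give \eqref{eq:S} with the constant $C_p\tau^{-1/2}$, where
$C_p$ depends only on $n,p,\gamma$. Choose $p_1$ so that $p-1\le\eps_0$ and
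$|\delta|\le\eps_0$ for $p<p_1$, and put $\tau_0=(C_p/\eps_0)^2$. Then
$(p,\delta,\cS)$ is $\eps_0$-small for $\tau\ge\tau_0$.

The right-hand integral in \eqref{eq:M} equals
$\tau^{p/2}\|Hf\|_{p,\delta}^p$. By Lemma~\ref{lem:cyl},
$C_\tau=\tau^{-p/2}N^p$, and Theorem~\ref{thm:abstract} provides an extremal.
Since $|D^2\psi|_\tau\ge\tau^{1/2}|\Delta\psi|$, the quotients of homogeneous
functions and of radial functions are at most
\[
\tau^{-p/2}C_\Delta^{\rm hom}\le
\tau^{-p/2}\|\overline T_\delta\|^p_{L^p\to L^p}<C_\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
For $p$ near $p_*$, the numbers $b$ and $b_*$ lie between the same consecutive
integers. If $b_*\notin(0,n-2)$, repeat the proof of Theorem~\ref{thm:HR} with
$K_{\rm R}$ and $K_{\rm R}^*$.

If $0<b<n-2$, then $G=\Phi(x-y)<0$. Testing with $|x|^{-b}$ shows that the
positive kernel $-e^{\delta t}K_{\rm R}$ has integral $(b(n-2-b))^{-1}$ in each
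variable. Jensen's inequality gives $C_{\rm R}\le(b(n-2-b))^{-p}$, and this is
the quotient of $\phi=1$. Equality in Jensen's inequality forces
$e^{\delta t}f$ to be constant, so $f=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CR}]
For $w=u_1-iu_2$ we have
$|2\bar\partial w|^2=|\operatorname{div}u|^2+|\operatorname{curl}u|^2$. Let
$a_*=\gamma-1+2/p_*$, and let $k$ be the integer with $k-1<-a_*<k$. On
$\mathbb C\setminus\{0\}$, the operator $\bar\partial$ is inverted by the
kernel $(z/\zeta)^k/(\pi(z-\zeta))$. On the cylinder this becomes
\[
K(t,\omega,\omega')=
\frac{e^{(a_*+k)t}(\omega/\omega')^k}{\pi(e^t\omega-\omega')},
\]
acting by multiplication on $E=F=\mathbb C$. Holomorphic functions are
harmonic, so the uniqueness and density arguments of Lemma~\ref{lem:cyl} apply.

The two tails of $K$ are nonzero multiples of $\omega^{k-1}(\omega')^{-k}$ and
$\omega^k(\omega')^{-k-1}$. Their orders differ in each variable, and they are
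injective on $\mathbb C$. So $K$ and $K^*$ satisfy (K1)--(K3), and we conclude
as in Theorem~\ref{thm:HR}.
\end{proof}

\end{document}
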